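\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eT}{{\sf T}}
\newcommand{\eTH}{{\sf TH}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\smb}{smb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wind}{wind}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\title{A short proof of the index formula for\\ Toeplitz plus Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
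\maketitle

\begin{abstract}
Roch and Silbermann characterized the Fredholm operators in the Banach algebra
generated by the Toeplitz and Hankel operators with piecewise continuous
generating functions on $l^p$, and expressed their index as a winding number. We
give a short proof of both results. Modulo compact operators, every operator
with invertible symbol is a product of two exponentials and of a factor which
reduces to a system of Wiener-Hopf operators with integrable kernels. The only
index theorem we need is that of Gohberg and Krein for such systems.
\end{abstract}
{\bf Keywords:} Toeplitz plus Hankel operators, Wiener-Hopf operators, Fredholm
index \\
{\bf 2020 AMS-MSC:} Primary: 47B35, secondary: 47A53, 47B48

\section{Introduction}
Fix $p \in (1, \infty)$ with conjugate exponent $q$, and let $l^p$ be the space
of $p$-summable complex sequences indexed by $j \ge 0$. We write $A^\pi$ for the
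coset of a bounded operator $A$ in the Calkin algebra of the underlying space.
If $A$ is Fredholm, then $\ind A = \dim \ker A - \dim \operatorname{coker} A$
depends only on $A^\pi$, so we may also speak of the index of an invertible
coset.

A bounded function $a$ on the unit circle $\sT$, with Fourier coefficients
$a_n$, belongs to the multiplier algebra $M^p$ if the matrix
$(a_{j-k})_{j,k \in \sZ}$ is bounded on $l^p(\sZ)$. The norm of this matrix is
the norm of $a$ in $M^p$. It dominates $\|a\|_\infty$ and the norms on $l^p$ of
the Toeplitz and Hankel operators
\[
T(a) := (a_{j-k})_{j,k \ge 0}, \qquad H(a) := (a_{j+k+1})_{j,k \ge 0}.
\]
With $\tilde a(t) := a(\bar t)$, these operators satisfy
\begin{equation} \label{prod}
T(ab) = T(a)T(b) + H(a)H(\tilde b), \qquad
H(ab) = T(a)H(b) + H(a)T(\tilde b).
\end{equation}
Step functions are multipliers, and their closure $PC_p$ in $M^p$ contains the
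trigonometric polynomials; see \cite[Chapters 2 and 6]{BS} for these basic
facts. For $a \in PC_p$, we denote by $a(t^\pm)$ the one-sided limits at $t$
with respect to the counter-clockwise orientation, and we put
$\Delta a(t) := a(t^+) - a(t^-)$.

Let $PS$ be the algebra of piecewise $C^1$ functions with finitely many pieces.
A continuous function $c \in PS$ has an absolutely convergent Fourier series, so
$c \in PC_p$ and $H(c)$ is compact. Such functions and the step functions
generate $PS$, which is therefore a dense subalgebra of $PC_p$.

Let $\eT(PC_p)$ be the closed algebra generated by all $T(a)$, and $\eTH(PC_p)$
the closed algebra generated by all $T(a) + H(b)$, where $a, b \in PC_p$. Both
contain the two shifts and hence all compact operators. Their images in the
Calkin algebra will be called $\cT$ and $\cA$. Our aim is to decide when an
operator in $\eTH(PC_p)$ is Fredholm and to compute its index.

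The theory of $\cT$ is due to Gohberg, Krupnik and Duduchava; see \cite{BS}. For
$p = 2$, the algebra $\cA$ was described by Power \cite{Po} and Silbermann
\cite{Si}. For general $p$, the symbol, the Fredholm criterion, the inverse
closedness of $\cA$ and the index formula are due to Roch and Silbermann
\cite{RS}. Related index formulas on Hardy spaces can be found in \cite{BE,DS}.
The proof in \cite{RS} starts from the theory of $\cT$. It obtains the Fredholm
criterion from Allan's local principle and the two idempotents theorem, inverse
closedness from a thin spectra argument, and the norm estimate for the symbol
from strong limits on spline spaces. The index formula is then reached through
block operators, a separation of the discontinuities and linear extension.

The proof given here needs none of these tools, nor the theory of $\cT$. It
rests on the factorization
\[
A^\pi = e^{B_1} e^{B_2} (I + N),
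\]
where $B_1, B_2 \in \cA$ and where $N$ is a finite sum of left multiples of
Hankel cosets with one jump each. The exponentials contribute neither to the
index nor to the winding number, and $I + N$ reduces to a Wiener-Hopf system.

Several ingredients have a history. The description of jumps by Mellin
convolutions goes back to the work of Duduchava \cite{Du} and Costabel
\cite{Co1,Co2} on singular integral operators. That the Hilbert matrix belongs
to $\eT(PC_p)$ was proved by Roch \cite{Ro}, and discretized Mellin convolutions
are treated in \cite{HRS}. For $p = 2$, close relatives of Proposition
\ref{model}(a),(b) appear in the recent papers of Bellavita and Stylogiannis
\cite{BeS} and Sang \cite{Sa}. Splitting a Hankel operator into essentially
orthogonal contributions of its jumps is an idea of Power; see also \cite{PY}.
Removing exponential factors is the usual homotopy argument of index theory. We
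prove what we need of all this directly.

Section \ref{s2} treats a single jump, Section \ref{s3} constructs the symbol,
and Section \ref{s4} contains the factorization and the index formula. Theorems
\ref{symbol} and \ref{main} together are the results of \cite{RS} on
$\eTH(PC_p)$, with an explicit constant in the norm estimate.

\section{A Wiener-Hopf model for one jump} \label{s2}
We first recall the classical result on which the paper depends. For
$k \in L^1(\sR)$, put $\hat k(\lambda) := \int e^{i\lambda\xi} k(\xi)\, d\xi$
and define an operator on $L^p(1, \infty)$ by
\[
(G(k)f)(u) := \int_1^\infty u^{-1/p} v^{-1/q}\, k(\log (u/v))\, f(v)\, dv.
\]
The isometry $f \mapsto e^{\xi/p} f(e^\xi)$ turns $G(k)$ into the Wiener-Hopf
operator with kernel $k(\xi - \eta)$ on $L^p(0, \infty)$. Winding numbers of
functions on $\sR$ refer to increasing $\lambda$.

\begin{theo}[Gohberg and Krein \cite{GK}] \label{GK}
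Let $k$ be an $n \times n$ matrix with entries in $L^1(\sR)$. Then $I + G(k)$ is
Fredholm on $L^p(1, \infty)^n$ if and only if $\det (I + \hat k)$ has no zeros
on $\sR$. In this case $\ind (I + G(k)) = -\wind \det (I + \hat k)$.
\end{theo}

For scalar $k$, Theorem \ref{GK} and Young's inequality give
\begin{equation} \label{norms}
\|\hat k\|_\infty \le \|G(k)^\pi\| \le \|k\|_1.
\end{equation}
The map $k \mapsto G(k)^\pi$ is a homomorphism on the convolution algebra
$L^1(\sR)$, because $G(k*l) - G(k)G(l)$ has a continuous compactly supported
kernel whenever $k$ and $l$ are continuous and compactly supported.

We also use the following elementary fact. If $Y$ and $Z$ are bounded operators
acting in opposite directions between two Banach spaces, then $Z$ and $-Y$
induce mutually inverse maps between the kernels of $I + YZ$ and $I + ZY$, and
between their cokernels. So if one of these operators is Fredholm, both are, and
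\begin{equation} \label{swap}
\ind (I + YZ) = \ind (I + ZY).
\end{equation}

Our model jump is the sawtooth function
$\psi(e^{i\theta}) := (\pi - \theta)/(2\pi)$, $0 < \theta < 2\pi$. It satisfies
$\psi(1^\pm) = \pm 1/2$ and $\tilde\psi = -\psi$. Its Fourier coefficients are
$1/(2\pi i n)$ for $n \ne 0$, and its mean is zero. Put
\[
s := T(\psi)^\pi, \qquad h := H(\psi)^\pi,
\]
and, for $\lambda \in \sR$,
\[
\sigma(\lambda) := \frac12 \coth (\pi(\lambda + i/q)), \qquad
\mu(\lambda) := \frac12 + \sigma(\lambda), \qquad
\nu(\lambda) := \frac{1}{2i \sinh (\pi(\lambda + i/q))}.
\]
These functions extend continuously to $\overline{\sR} := [-\infty, \infty]$,
with $\mu(-\infty) = 0$, $\mu(\infty) = 1$ and $\nu(\pm\infty) = 0$. (In
\cite{RS}, $\mu$ and $\nu$ are called $\mu_q$ and $\nu_q$.) They satisfy
\begin{equation} \label{ode}
\sigma^2 + \nu^2 = 1/4, \qquad \sigma' = 2\pi\nu^2, \qquad
\nu' = -2\pi\sigma\nu.
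\end{equation}
Let $\cC$ be the closed non-unital algebra generated by $h^2$ and $sh^2$. By
(\ref{prod}) we have $h^2 = s^2 - T(\psi^2)^\pi$, so $\cC \subseteq \cT$.

\begin{prop} \label{model}
{\rm (a)} There is a contractive homomorphism $m : L^1(\sR) \to \cC$ with dense
range. The map $m(k) \mapsto \hat k$ is well defined and extends to a
contractive homomorphism $x \mapsto \hat x$ from $\cC$ to $C_0(\sR)$.

\noindent {\rm (b)} The algebra $\cC$ is commutative and contains $h$, and
$h\cC$ is dense in $\cC$. Moreover $\hat h = i\nu$, and for $x \in \cC$ we have
$sx \in \cC$ and $\widehat{sx} = \sigma \hat x$.

\noindent {\rm (c)} Let $X \in \cC^{n \times n}$, and suppose that
$\det (I + \hat X)$ has no zeros on $\sR$. Then $I + X$ has an inverse $I + X'$
with $X' \in \cC^{n \times n}$, and
$\ind (I + X) = -\wind \det (I + \hat X)$.
\end{prop}

\noindent {\bf Proof.} There are three steps.

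\step{Step 1: Two kernels.} Define $E : l^p \to L^p(1, \infty)$ and
$E' : L^p(1, \infty) \to l^p$ by
\[
Ey := \sum_{j \ge 0} y_j \chi_{[j+1, j+2)}, \qquad
(E'f)_j := \int_{j+1}^{j+2} f(v)\, dv.
\]
These are contractions with $E'E = I$. Hence $\Phi(M^\pi) := (EME')^\pi$ is an
isometric, non-unital homomorphism between the two Calkin algebras. We claim
that
\begin{equation} \label{two}
\Phi(h) = G(k_0)^\pi, \quad \Phi(sh) = G(k_1)^\pi, \qquad
k_0(\xi) := \frac{1}{2\pi i} \frac{e^{\xi/p}}{1 + e^\xi}, \quad
k_1(\xi) := \frac{\xi k_0(\xi)}{2\pi i}.
\end{equation}
The operators $2\pi i\, G(k_0)$ and $(2\pi i)^2 G(k_1)$ have the kernels
\begin{equation} \label{kernels}
\frac{1}{u+v} \qquad \mbox{and} \qquad \frac{\log (u/v)}{u+v}.
\end{equation}
The $(j,l)$ entry of $2\pi i\, H(\psi)$ is $1/(j+l+1)$. By partial fractions,
that of $(2\pi i)^2 T(\psi)H(\psi)$ is
\[
\sum_{n \ge 0,\, n \ne j} \frac{1}{(j-n)(n+l+1)}
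= \frac{\eta_j - \eta_l}{j+l+1} - \frac{1}{(j+l+1)^2}, \qquad
\eta_j := \sum_{n=1}^j \frac1n.
\]
Let $u \in [j+1, j+2)$ and $v \in [l+1, l+2)$. Then
\[
\frac{1}{j+l+1} = \frac{1}{u+v} + O\Big(\frac{1}{(u+v)^2}\Big), \qquad
\eta_j - \eta_l = \log \frac uv + O\Big(\frac1u + \frac1v\Big).
\]
So the two entries differ from the respective kernels (\ref{kernels}) by at most
a constant times
\[
\frac{1/u + 1/v}{u+v} + \frac{1 + |\log (u/v)|}{(u+v)^2}
= O\Big(\frac{1}{uv}\Big).
\]
A kernel $K = O(1/(uv))$ on $(1, \infty)^2$ satisfies the Hille-Tamarkin
condition $\int (\int |K|^q dv)^{p/q} du < \infty$ and thus defines a compact
operator. This proves (\ref{two}).

Euler's integral $\int_0^\infty r^{z-1}(1+r)^{-1} dr = \pi/\sin \pi z$ at
$z = 1/p + i\lambda$, together with (\ref{ode}), gives
\begin{equation} \label{transforms}
\hat k_0 = i\nu, \qquad \hat k_1 = -\hat k_0'/(2\pi) = \sigma \hat k_0.
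\end{equation}

\step{Step 2: Density.} We show that $f := k_0 * k_0$ and $k_1 * k_0$ generate a
dense subalgebra of $L^1(\sR)$. Their transforms are $-\nu^2$ and
$-\sigma\nu^2$. By (\ref{ode}), the algebra generated by these two functions is
$\nu^2 \sC[\sigma]$, and it is closed under differentiation. So our subalgebra
contains $\xi^n f(\xi)$ for every $n \ge 0$. Suppose that
$g \in L^\infty(\sR)$ annihilates all these functions. Since $f$ decays
exponentially, $\widehat{gf}$ is analytic in a strip around $\sR$, and all its
derivatives vanish at $0$. Hence $gf = 0$. But $f$ has no zeros, because
$2\pi i k_0 > 0$. Thus $g = 0$, and the Hahn-Banach theorem gives the density.

Together with (\ref{two}), this shows that $\Phi$ maps $\cC$ isometrically onto
the closure of $\{G(k)^\pi : k \in L^1(\sR)\}$. Put
$m(k) := \Phi^{-1}(G(k)^\pi)$. Then (a) follows from (\ref{norms}). The algebra
$\cC$ is commutative and contains $h = m(k_0)$ and $sh = m(k_1)$. Its ideal
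$h\cC$ contains the generators $h^2$ and $sh^2$ and is therefore dense. The
remaining assertions of (b) hold for $x \in h\cC$ by (\ref{transforms}), and for
all $x \in \cC$ by continuity.

\step{Step 3: Matrices.} If $\phi$ is a character of $\sC I + \cC$, then
$\phi \circ m$ is either zero or a character of $L^1(\sR)$, that is, of the form
$k \mapsto \hat k(\lambda)$. So $\phi(\det (I + X))$ equals $1$ or
$\det (I + \hat X(\lambda))$, and it is never zero. By Gelfand theory and
Cramer's rule, $I + X$ is invertible over $\sC I + \cC$, and
$X' = -X(I+X)^{-1}$ has entries in $\cC$.

Both sides of the index formula in (c) are locally constant in $X$. We may
therefore assume that $X = m(k) = M^\pi$ for a matrix $k$ over $L^1(\sR)$. With
$E$ and $E'$ acting componentwise, (\ref{swap}) gives
\[
\ind (I + M) = \ind (I + E'EM) = \ind (I + EME') = \ind (I + G(k)),
\]
and Theorem \ref{GK} completes the proof. \qed

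\section{The symbol} \label{s3}
From now on we compute in the Calkin algebra. In particular, $T(a)$ and $H(a)$
stand for cosets, and norms of cosets are essential norms.

Jumps are moved around the circle by the cosets $D_t$ of the isometries
$\diag (\bar t^{\,j})_{j \ge 0}$, where $t \in \sT$. Put
$\psi^t(\tau) := \psi(\bar t \tau)$. Comparing matrix entries, one finds
\begin{equation} \label{rot}
D_t D_r = D_{tr}, \qquad D_t^{-1} T(a) D_t = T(a(t\,\cdot)), \qquad
H(\psi^t) = \bar t\, D_t h D_t.
\end{equation}
If $a \in PS$, then $a - \sum_t \Delta a(t) \psi^t$ is continuous, whence
\begin{equation} \label{hankel}
H(a) = \sum_t \Delta a(t) H(\psi^t).
\end{equation}

\begin{lemma} \label{rules}
Let $x, y \in \cC$, $r \in \sT$ and $a, c \in PS$, with $c$ continuous.

\noindent {\rm (a)} $T(c) D_r x = c(r) D_r x$ and
$x D_r^{-1} T(c) = c(r)\, x D_r^{-1}$.

\noindent {\rm (b)} $x D_r y = 0$ if $r \ne 1$.

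\noindent {\rm (c)} $T(a) D_r x = D_r \big( \frac12 (a(r^+) + a(r^-)) +
\Delta a(r)\, s \big) x$ and
$H(a) D_r x = r\, \Delta a(\bar r)\, D_{\bar r} h x$.

\noindent {\rm (d)} $\|x_r\| \le \|\sum_{t \in F} D_t x_t\|$ if
$F \subset \sT$ is finite, $r \in F$, and all $x_t$ lie in $\cC$.
\end{lemma}

\noindent {\bf Proof.} (a) By (\ref{prod}) and (\ref{hankel}),
$T(c)h = H(c\psi) = c(1)h$ and $hT(c) = H(\psi\tilde c) = c(1)h$. Since
$h\cC = \cC h$ is dense in $\cC$, this gives (a) for $r = 1$. The general case
follows from (\ref{rot}).

(b) Let $V := T(c)$ with $c(\tau) = \tau$. By (a),
$x D_r y = x V D_r y = r\, x D_r y$.

(c) In the first formula we may assume that $r = 1$. The function
$b := a - \Delta a(1) \psi$ is continuous at $1$, with
$b(1) = \frac12 (a(1^+) + a(1^-))$. Choose a continuous $c \in PS$ which equals
$1$ at $1$ and vanishes at the jumps of $b$. Then $bc$ is continuous, and
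\[
T(b)x = T(b)T(c)x = T(bc)x = b(1)x.
\]
The second formula follows from (\ref{rot}), (\ref{hankel}) and (b).

(d) The elements $n^{-1} \sum_{j=0}^{n-1} (\bar r V)^j$ have norm at most $1$.
By (a), their products with $\sum_t D_t x_t$ converge to $D_r x_r$. \qed

\medskip
Let $\sT_+$ be the closed upper half circle, and put
$\sT_+^0 := \sT_+ \setminus \{\pm 1\}$ and
$\Sigma := \sT_+ \times \overline{\sR}$. Let $\cF$ be the algebra of bounded
functions on $\Sigma$ whose values are $2 \times 2$ matrices for
$t \in \sT_+^0$ and scalars for $t = \pm 1$. Matrices carry the spectral norm.
For $a \in PC_p$ and $t \in \sT$, we abbreviate
\[
a^\#(t, \lambda) := a(t^+) \mu(\lambda) + a(t^-)(1 - \mu(\lambda)).
\]

\begin{theo} \label{symbol}
There is a unique continuous homomorphism $\smb : \cA \to \cF$ such that, for
all $a, b \in PC_p$,
\[
\smb (T(a) + H(b))(t, \lambda) =
\begin{cases}
\begin{pmatrix} a^\#(t, \lambda) & \Delta b(t)\, \nu(\lambda) \\
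-\Delta b(\bar t)\, \nu(\lambda) & a^\#(\bar t, \lambda) \end{pmatrix}
& \mbox{if } t \in \sT_+^0, \\[5mm]
a^\#(t, \lambda) + it\, \Delta b(t)\, \nu(\lambda) & \mbox{if } t = \pm 1.
\end{cases}
\]
For every $A \in \cA$, the values $\smb A(t, \pm\infty)$ are diagonal, and
$\|\smb A(t, \lambda)\| \le 2\|A\|$ on $\Sigma$. If $A$ is invertible in the
Calkin algebra, then $\smb A$ is invertible in $\cF$.
\end{theo}

\noindent {\bf Proof.} Uniqueness is clear. We obtain the symbol by letting
$\cA$ act on approximate eigenvectors. Fix $t \in \sT_+$ and
$\lambda \in \sR$. For sequences in the Calkin algebra, write $x_n \sim y_n$ if
$\|x_n - y_n\| \to 0$.

\step{Step 1: Approximate eigenvectors.} Put
$g_n(\xi) := n^{-1} e^{-i\lambda\xi} \chi_{[0,n]}(\xi)$ and $e_n := m(g_n)$.
Since $\|g_n\|_1 = \hat g_n(\lambda) = 1$, Proposition \ref{model}(a) gives
$\|e_n\| = 1$. For $k \in L^1(\sR)$,
\[
\|k * g_n - \hat k(\lambda) g_n\|_1
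\le 2 \int |k(\eta)| \min (1, |\eta|/n)\, d\eta \to 0.
\]
Hence
\begin{equation} \label{eigen}
x e_n \sim \hat x(\lambda) e_n \qquad \mbox{for all } x \in \cC.
\end{equation}
In particular, $\hat h(\lambda) s e_n \sim s h e_n \sim \sigma(\lambda)
\hat h(\lambda) e_n$. Since $\hat h(\lambda) = i\nu(\lambda) \ne 0$, it follows
that $s e_n \sim \sigma(\lambda) e_n$. For $a, b \in PS$ and $r \in \sT$, Lemma
\ref{rules}(c) now yields
\begin{equation} \label{action}
(T(a) + H(b)) D_r e_n \sim a^\#(r, \lambda) D_r e_n
+ ir\, \Delta b(\bar r)\, \nu(\lambda) D_{\bar r} e_n.
\end{equation}

\step{Step 2: The homomorphism.} For $v \in \sC^2$ or $v \in \sC$,
respectively, put
\[
\Psi_n(v) := (v_1 D_t - it\, v_2 D_{\bar t}) e_n \quad \mbox{if }
t \in \sT_+^0, \qquad \Psi_n(v) := v D_t e_n \quad \mbox{if } t = \pm 1.
\]
By Lemma \ref{rules}(d),
\begin{equation} \label{frame}
|v|_\infty \le \|\Psi_n(v)\| \le |v|_1.
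\end{equation}
Consider the elements $A \in \cA$ for which there is a matrix $S(A)$ with
\begin{equation} \label{defsmb}
A \Psi_n(v) \sim \Psi_n(S(A)v) \qquad \mbox{for all } v.
\end{equation}
By (\ref{frame}), the matrix $S(A)$ is unique and satisfies
$|S(A)v|_\infty \le \|A\|\, |v|_1$, so that $\|S(A)\| \le 2\|A\|$. These
elements therefore form a closed subalgebra on which $S$ is a homomorphism. By
(\ref{action}), this subalgebra contains $T(a) + H(b)$ for all $a, b \in PS$,
and $S$ takes the stated values there. Thus the subalgebra is all of $\cA$, and
the stated formula holds for $a, b \in PC_p$ by continuity. We define
$\smb A(t, \lambda) := S(A)$.

If $A$ has an inverse in the Calkin algebra, then (\ref{frame}) and
(\ref{defsmb}) give $|v|_\infty \le \|A^{-1}\|\, |S(A)v|_1$. So $S(A)$ is
invertible and $\|S(A)^{-1}\| \le 2\|A^{-1}\|$.

Finally, the limits of $\smb A(t, \lambda)$ as $\lambda \to \pm\infty$ exist and
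are diagonal for the generators of $\cA$. By the uniform bound, the same is true
for all $A \in \cA$. These limits define $\smb A(t, \pm\infty)$, and both norm
estimates carry over to them. \qed

\section{The Fredholm property and the index formula} \label{s4}
Order $\Sigma$ lexicographically, with $t$ running from $1$ to $-1$ along
$\sT_+$ and $\lambda$ increasing in each fibre. The order topology is the
Gohberg-Krupnik topology used in \cite{RS}. It makes $\Sigma$ a compact
connected ordered space with endpoints $(1, -\infty)$ and $(-1, \infty)$. A
continuous function on $\Sigma$ without zeros has a continuous argument. If the
function takes the same value at both endpoints, then the increment of this
argument divided by $2\pi$ is its winding number $\wind_{\sT_+}$.

Suppose that all values of $\smb A$ are invertible, and write
$\smb A = (a_{ij})_{i,j=1}^2$ over $\sT_+^0$. Following \cite{RS}, put
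\[
W(A)(t, \lambda) :=
\begin{cases}
\det \smb A(t, \lambda) / \big( a_{22}(t, \infty)\, a_{22}(t, -\infty) \big)
& \mbox{if } t \in \sT_+^0, \\[1mm]
\smb A(t, \lambda) / \smb A(t, \mp\infty) & \mbox{if } t = \pm 1.
\end{cases}
\]
Since the symbol is diagonal at $\lambda = \pm\infty$, the function $W(A)$ is
well defined and has no zeros, and $W(AB) = W(A)W(B)$. It equals $1$ at both
endpoints of $\Sigma$.

\begin{theo} \label{main}
For the coset $A \in \cA$ of an operator in $\eTH(PC_p)$, the following are
equivalent.

\noindent {\rm (i)} The operator is Fredholm on $l^p$.

\noindent {\rm (ii)} $\smb A$ is invertible in $\cF$.

\noindent {\rm (iii)} $\smb A(t, \lambda)$ is invertible for every
$(t, \lambda) \in \Sigma$.

\noindent {\rm (iv)} $A$ is invertible in $\cA$.

\noindent In particular, $\cA$ is inverse closed in the Calkin algebra. If these
conditions hold, then $W(A)$ is continuous on $\Sigma$ and
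\begin{equation} \label{index}
\ind A = -\wind_{\sT_+} W(A).
\end{equation}
\end{theo}

\noindent {\bf Proof.} Theorem \ref{symbol} shows that (i) implies (ii). Clearly
(ii) implies (iii), and (iv) implies (i). We assume (iii) and prove (iv) and the
assertions on $W(A)$ in four steps.

\step{Step 1: The Hankel ideal.} Let $\cJ_0$ be the set of finite sums
$\sum_r C_r H(\psi^r)$ with $C_r \in \cA$, and let $\cJ$ be its closure. By
(\ref{hankel}), $\cJ$ is the closed left ideal of $\cA$ generated by the Hankel
cosets. It is a two-sided ideal, because
$H(b)T(a) = H(b\tilde a) - T(b)H(\tilde a)$. By (\ref{prod}), the map
$a \mapsto T(a) + \cJ$ is a continuous unital homomorphism from $PC_p$ to
$\cA/\cJ$. Its range is a subalgebra containing the generators and is therefore
dense. In particular, $\cA/\cJ$ is commutative.

We next write the elements of $\cJ_0$ as matrices over $\cC$. Let
$F \subset \sT$ be finite and invariant under conjugation. Call a matrix
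$X = (x_{rr'})_{r, r' \in F}$ over $\cC$ {\em admissible} if $x_{rr'} = 0$
whenever $r' \notin \{r, \bar r\}$. Such a matrix is block diagonal, with one
block $X_t$ of order $1$ or $2$ for each $t \in F \cap \sT_+$. Put
\[
N(X) := \sum_{r, r' \in F} D_r x_{rr'} D_{r'}^{-1}.
\]
Then $N(X) \in \cA$. Indeed, for $x \in \cC \subseteq \cT$, (\ref{rot}) gives
$D_r x D_r^{-1} \in \cT$ and
\[
D_r x h D_{\bar r}^{-1} = r\, (D_r x D_r^{-1}) H(\psi^r) \in \cA,
\]
and $\cC h$ is dense in $\cC$.

Every element of $\cJ_0$ is of the form $N(X)$. To see this, note that the space
$D_r \cC + D_{\bar r} \cC$ is closed by Lemma \ref{rules}(d), and hence
invariant under left multiplication by $\cA$ by Lemma \ref{rules}(c). So
\[
C_r H(\psi^r) = \bar r\, C_r D_r h D_{\bar r}^{-1}
\in (D_r \cC + D_{\bar r} \cC) D_{\bar r}^{-1}.
\]

Lemma \ref{rules}(b) gives $N(X)N(X') = N(XX')$. Together with (\ref{eigen}), it
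also shows that $N(X) D_{r'} e_n \sim \sum_r \hat x_{rr'}(\lambda) D_r e_n$ for
$r' \in F$, and that $N(X) D_{r'} e_n = 0$ for $r' \notin F$. In view of
(\ref{defsmb}), this means that
\begin{equation} \label{smbN}
\smb N(X)(t, \lambda) \mbox{ is similar to } \hat X_t(\lambda) \mbox{ if }
t \in F, \mbox{ and is zero if } t \notin F \mbox{ or } \lambda = \pm\infty.
\end{equation}

\step{Step 2: Factorization.} Let $\phi$ be a character of $\cA/\cJ$. Call an
arc {\em marked} if $\phi(T(\chi) + \cJ) = 1$ for its characteristic function
$\chi$. Every finite partition of $\sT$ into arcs contains exactly one marked
arc, and any finitely many marked arcs intersect. So the closures of all marked
arcs have a common point $t$. One of the two half circles with endpoints $\pm t$
is marked. In each refinement of this partition, the marked arc must be the one
which lies in that half circle and has $t$ as an endpoint. Thus
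$\phi(T(a) + \cJ)$ equals $a(t^+)$ for all step functions $a$, or $a(t^-)$ for
all of them.

It follows that $B \mapsto \phi(B + \cJ)$ coincides with a diagonal entry of the
symbol at a point with $\lambda = \pm\infty$, first on the generators and then
on all of $\cA$. By (iii), $\phi(A + \cJ) \ne 0$. Hence $A + \cJ$ is invertible.

Approximating its inverse, we find a step function $d$ with
$\|T(d)A - I + \cJ\| < 1$. After a small perturbation, $d$ omits the value $0$,
so $d = e^{-c}$ with a step function $c$. Put $B_1 := T(c)$. Since
$e^{-B_1} - T(d) \in \cJ$ and $\cJ_0$ is dense in $\cJ$, we can write
\[
e^{-B_1} A = I + R + N_0 \qquad \mbox{with } R \in \cA, \ \|R\| < 1, \
N_0 \in \cJ_0.
\]
The logarithmic series gives $I + R = e^{B_2}$ with $B_2 \in \cA$. Now
$e^{-B_2} N_0$ lies in $\cJ_0$, so it equals $N(X)$ for an admissible $X$. We
arrive at
\begin{equation} \label{factor}
A = e^{B_1} e^{B_2} (I + N(X)).
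\end{equation}

\step{Step 3: The factor $I + N(X)$.} By (iii) and (\ref{factor}), all values of
the symbol of $I + N(X)$ are invertible. So, by (\ref{smbN}), none of the
functions $\det (I + \hat X_t)$ has a zero. Proposition \ref{model}(c), applied
to each block, yields an admissible $X'$ with $(I + X)^{-1} = I + X'$. Then
$I + N(X') \in \cA$ is the inverse of $I + N(X)$, and (iv) follows from
(\ref{factor}).

To compute the index, choose polynomials $c_r$ with $c_r(r') = \delta_{rr'}$ for
$r, r' \in F$. Let $Y$ be the row with entries $T(c_r) D_r$, and let $Z$ be the
column with entries $\sum_{r'} x_{rr'} D_{r'}^{-1}$, where $r \in F$. Lemma
\ref{rules}(a) gives $YZ = N(X)$ and $ZY = X$. Applying (\ref{swap}) to
representatives of $Y$ and $Z$, and then Proposition \ref{model}(c), we get
\[
\ind (I + N(X)) = \ind (I + X)
= -\sum_{t \in F \cap \sT_+} \wind \det (I + \hat X_t).
\]
On the other hand, (\ref{smbN}) shows that $W(I + N(X))$ equals
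$\det (I + \hat X_t)$ on the fibre over $t \in F \cap \sT_+$, and equals $1$ at
the ends of these fibres and on all other fibres. This function is continuous on
$\Sigma$, and its winding number is the above sum. So (\ref{index}) holds for
$I + N(X)$.

\step{Step 4: The exponential factors.} Let $B \in \cA$, and write
$\smb B = (b_{ij})_{i,j=1}^2$ over $\sT_+^0$. The path $e^{\theta B}$,
$0 \le \theta \le 1$, shows that $\ind e^B = 0$. Further, $W(e^B) = e^{w(B)}$
with
\[
w(B)(t, \lambda) :=
\begin{cases}
\tr \smb B(t, \lambda) - b_{22}(t, \infty) - b_{22}(t, -\infty)
& \mbox{if } t \in \sT_+^0, \\[1mm]
\smb B(t, \lambda) - \smb B(t, \mp\infty) & \mbox{if } t = \pm 1.
\end{cases}
\]
We claim that $w(B)$ is continuous on $\Sigma$. The map $w$ is linear and, by
Theorem \ref{symbol}, bounded with respect to the supremum norm. By Step 1, it
therefore suffices to consider $B \in \cJ_0$ and $B = T(a)$ with a step function
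$a$. In the first case, continuity follows from (\ref{smbN}). In the second, we
use $\tilde a(t^\pm) = a(\bar t^{\,\mp})$ to obtain
\[
w(T(a)) = g^\# \mbox{ on } \Sigma, \qquad \mbox{where } g :=
\begin{cases} a - \tilde a & \mbox{on } \sT_+, \\
0 & \mbox{on } \sT \setminus \sT_+. \end{cases}
\]
The function $g^\#$ is continuous, since $g$ is a step function and
$g^\#(t, \cdot)$ runs continuously from $g(t^-)$ to $g(t^+)$. This proves the
claim.

As $w(B)$ vanishes at both endpoints of $\Sigma$, the function
$W(e^B) = e^{w(B)}$ is continuous with winding number zero. Thus each of the
three factors in (\ref{factor}) has a continuous function $W$ and satisfies
(\ref{index}). Since $W$ is multiplicative, and since index and winding number
are additive, the same is true for $A$. \qed

\begin{thebibliography}{99}
\bibitem{BE}
E. L. Basor, T. Ehrhardt, Fredholm and invertibility theory for a special class
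of Toeplitz + Hankel operators. J. Spectr. Theory {\bf 3} (2013), 171--214.
\bibitem{BeS}
C. Bellavita, G. Stylogiannis, A discrete Mellin calculus in the Toeplitz
algebra. arXiv:2609.09453 (2026).
\bibitem{BS}
A. B\"ottcher, B. Silbermann, {\em Analysis of Toeplitz Operators}. Second
edition, Springer, Berlin 2006.
\bibitem{Co1}
M. Costabel, Singular integral operators on curves with corners. Integral
Equations Operator Theory {\bf 3} (1980), 323--349.
\bibitem{Co2}
M. Costabel, An inverse for the Gohberg-Krupnik symbol map. Proc. Roy. Soc.
Edinburgh Sect. A {\bf 87} (1980), 153--165.
\bibitem{DS}
V. D. Didenko, B. Silbermann, Index calculation for Toeplitz plus Hankel
operators with piecewise quasi-continuous generating functions. Bull. London
Math. Soc. {\bf 45} (2013), 633--650.
\bibitem{Du}
R. Duduchava, {\em Integral Equations with Fixed Singularities}. Teubner,
Leipzig 1979.
\bibitem{GK}
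I. Gohberg, M. G. Krein, Systems of integral equations on a half line with
kernels depending on the difference of arguments. Amer. Math. Soc. Transl. (2)
{\bf 14} (1960), 217--287.
\bibitem{HRS}
R. Hagen, S. Roch, B. Silbermann, {\em Spectral Theory of Approximation Methods
for Convolution Equations}. Birkh\"auser, Basel 1995.
\bibitem{Po}
S. C. Power, $C^*$-algebras generated by Hankel operators and Toeplitz
operators. J. Funct. Anal. {\bf 31} (1979), 52--68.
\bibitem{PY}
A. Pushnitski, D. Yafaev, Spectral and scattering theory of self-adjoint Hankel
operators with piecewise continuous symbols. arXiv:1408.2361 (2014).
\bibitem{Ro}
S. Roch, Local algebras of Toeplitz operators. Math. Nachr. {\bf 152} (1991),
69--81.
\bibitem{RS}
S. Roch, B. Silbermann, A handy formula for the Fredholm index of Toeplitz plus
Hankel operators. Indag. Math. {\bf 23} (2012), 663--689; arXiv:1112.3140.
\bibitem{Sa}
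Y. Sang, The Ces\`aro operator, Rhaly operators, and the Toeplitz algebra.
arXiv:2608.25740 (2026).
\bibitem{Si}
B. Silbermann, The $C^*$-algebra generated by Toeplitz and Hankel operators with
piecewise quasicontinuous symbols. Integral Equations Operator Theory {\bf 10}
(1987), 730--738.
\end{thebibliography}
\end{document}
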